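\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,url,enumerate,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bl}{{\bm{\lambda}}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}

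\title{Subpolynomial bounds for bipartite Diophantine tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\geq 2$ and $n\neq 0$, and let $A,B$ be sets of positive integers such that $ab+n$ is a $k$-th power for all $a\in A$ and $b\in B$. We prove that if $|A|\geq 3$, then $|B|$ is bounded by a function of $n$ alone, of size $|n|^{O(1/\log\log|n|)}$. This replaces the polynomial bounds of Tsang and Yip by a subpolynomial one, needs no ordering hypothesis, and includes the case of squares, where the number three is optimal. For $k\geq 3$ and $|A|=2$, we obtain the same bound under a weak form of their ordering hypothesis, or under the ABC conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Diophantine $m$-tuple} is a set of $m$ positive integers in which the product of any two distinct elements is one less than a square. Dujella's book \cite{D24} surveys the large literature on these sets and their relatives. This paper concerns the bipartite version of the problem, in which the two factors are drawn from two different sets.

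Throughout, $k\geq 2$ and $n\neq 0$ are integers and $\N$ is the set of positive integers. Following Yip \cite{Y24}, a pair $(A,B)$ of subsets of $\N$, each with at least two elements, is a \emph{bipartite Diophantine tuple with property $BD_k(n)$} if $ab+n$ is the $k$-th power of an integer whenever $a\in A$ and $b\in B$. For $k\geq 3$, Yip \cite[Theorem 2.2]{Y24} proved that $\min\{|A|,|B|\}\ll_k\log(|n|+1)$. Squares have been more resistant. Although there is no Diophantine quintuple \cite{HTZ19}, the boundedness of $\min\{|A|,|B|\}$ for property $BD_2(1)$ is recorded as an open problem in \cite{TY}; see also \cite{BHP25,CY25}. Hu and Yip \cite{HY} recently settled the last case $k=2$ of a related conjecture of Hajdu and S\'ark\"ozy, using an estimate that grows logarithmically with the size of the elements.

Our starting point is the following theorem of Tsang and Yip, which extends work of Bugeaud and Dujella \cite{BD03} on the case $n=1$.

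\begin{thm}[{\cite[Theorem 1.2]{TY}}]\label{thm:TY}
Let $\ep>0$, and let $(A,B)$ have property $BD_k(n)$ with $\max A\leq\min B$. If $k\geq 4$ and $|A|=2$, then $|B|\ll_{k,\ep}|n|^{\frac{\phi(k)}{(k-3)k}+\ep}$. If $k=3$ and $|A|=3$, then $|B|\ll_\ep|n|^{\frac{34}{27}+\ep}$.
\end{thm}

They also asked what survives without the ordering hypothesis.

\begin{question}[{\cite[Question 1.3]{TY}}]\label{q}
Given $k$ and $n$, what is the least $\ell$ for which $|B|$ is bounded in terms of $k$ and $n$, over all $(A,B)$ with property $BD_k(n)$ and $|A|=\ell$?
\end{question}

By \cite[Theorem 2.3]{Y24}, one has $\ell\leq 9,6,5$ for $k=3,4,5$ respectively, and $\ell\leq 4$ for $k\geq 6$. Under the ABC conjecture, \cite[Theorem 1.4]{TY} lowers these four numbers to $5,3,3,2$, again with bounds on $|B|$ that are powers of $|n|$. Neither result applies to $k=2$.

For $H\geq 1$, write
$$
\cL(H)=\frac{\log(16H)}{\log\log(16H)}.
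$$
Our main result shows that three elements always suffice, and that the exponent of $|n|$ can be made to tend to zero.

\begin{thm}\label{thm:three}
There is an effectively computable absolute constant $C_0$ such that, for all $k\geq 2$ and $n\neq0$, every bipartite Diophantine tuple $(A,B)$ with property $BD_k(n)$ and $|A|\geq 3$ satisfies
$$
|B|\leq\exp\big(C_0\,\cL(|n|)\big).
$$
In particular, if $|A|,|B|\geq 3$, then $|A||B|\ll_\ep|n|^\ep$ for each $\ep>0$, uniformly in $k$.
\end{thm}

For example, given any three distinct positive integers $a_1,a_2,a_3$, the number of $b\in\N$ for which all three numbers $a_ib+1$ are squares is bounded by an absolute constant. When $\{a_1,a_2,a_3\}$ is itself a Diophantine triple, Cipu, Fujita, and Miyazaki \cite{CFM} showed that it has at most eight extensions to a quadruple. Our constant is far larger, but no relation among the $a_i$ is assumed.

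The second result treats sets with two elements.

\begin{thm}\label{thm:two}
Let $k\geq 3$, and let $(A,B)$ have property $BD_k(n)$, where $A=\{a_1,a_2\}$ with $a_1<a_2$. Let $b_2$ be the second smallest element of $B$.
\begin{enumerate}
\item If $K\geq 1$ and $a_2\leq(2|n|b_2)^K$, then $\log|B|\ll K\cL(|n|)$.
\item If the ABC conjecture holds, then $\log|B|\ll\cL(|n|)$ with no restriction on $a_2$.
\end{enumerate}
The implied constants are absolute.
\end{thm}

Thus both bounds in Theorem~\ref{thm:TY} improve to $\exp(O(\cL(|n|)))$, and two elements are enough for cubes as well. The same bound replaces all those in \cite[Theorem 1.4]{TY}, with ABC needed only when $|A|=2$. Both theorems rest on the following uniform bound for the number of large elements.

\begin{thm}\label{thm:large}
Let $\ep>0$, and let $(A,B)$ have property $BD_k(n)$. If $k=2$, assume that $|A|\geq 3$. Then $B$ has $O_\ep(1)$ elements larger than $|n|^{2+\ep}$. The implied constant is effectively computable and does not depend on $k$, $n$, or $A$.
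\end{thm}

This leads to a complete answer to Question~\ref{q}, and to a power saving in the number of pairs from an arbitrary set whose shifted product is a square.

\begin{cor}\label{cor:answer}
For every $n\neq 0$, the answer to Question~\ref{q} is $\ell=3$ if $k=2$, and $\ell=2$ if $k\geq 3$.
\end{cor}

\begin{cor}\label{cor:graph}
Let $\ep>0$. A set of $N$ positive integers contains $O_\ep(|n|^\ep N^{5/3})$ pairs $\{a,b\}$ such that $ab+n$ is a square.
\end{cor}

We now compare these results with what follows from general conjectures. The elements of $B$ give points on the curve $x_a^k=at+n$ ($a\in A$). This curve has genus $0$ if $(k,|A|)=(2,2)$, genus $1$ if $(k,|A|)$ is $(2,3)$ or $(3,2)$, and genus at least $2$ otherwise. In the last case the Bombieri--Lang conjecture gives $|B|\ll_k1$, by Caporaso, Harris, and Mazur \cite{CHM}. A proof of Vojta's conjecture, and with it of the ABC and Bombieri--Lang conjectures, was announced in December 2026 \cite{OAI}. We make no use of it. Granting it, the bound $|B|\ll_k 1$ in genus at least $2$ and Theorem~\ref{thm:two}(2) both become unconditional. The argument through \cite{CHM} does not reach the two cases of genus one, where a bound independent of $n$ is in fact false (Remark~\ref{rem:n}). Without ABC, we have not been able to remove the restriction on $a_2$ from Theorem~\ref{thm:two}(1).

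The main difficulty in Theorem~\ref{thm:large} is that one element $a$ of $A$ may be enormous compared to the elements of $B$, so that the usual gap principles give nothing. We build an auxiliary function in many variables, one for each of several elements of $B$, and arrange that the factors involving $a$ are never differentiated. The framework is that of Roth \cite{R55}. Using a good approximation to a radical, supplied here by the smaller elements of $A$, to exclude a much larger one is the Thue--Siegel principle; see Bombieri \cite{B82} and Bombieri--Mueller \cite{BM83}. We count conditions by applying the law of large numbers to a basis adapted to orders of vanishing, in the manner of Faltings--W\"ustholz \cite{FW94}, and the need for three independent functions parallels the three points at infinity in Corvaja--Zannier \cite{CZ02}. Calegari, Dimitrov, and Tang \cite{CDT24,CDT25} use related ideas for other problems, including effective approximation to roots.

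\medskip

\textbf{Notation.} Constants implied by $\ll$ and $O(\cdot)$ are absolute unless we indicate otherwise. For a nonzero integer $h$, $\tau(h)$ and $\omega(h)$ are the numbers of its positive divisors and of its prime divisors. For a multi-index $\bi=(i_1,\ldots,i_m)$, we write $|\bi|=\sum i_j$, $\bz^{\bi}=\prod z_j^{i_j}$, and $\partial^{\bi}=\prod(\partial/\partial z_j)^{i_j}$. The largest absolute value of a coefficient of a polynomial $P$ is denoted by $\|P\|$.

\textbf{Organization of the paper.} Section~\ref{sec:prelim} counts solutions of bounded size and collects standard tools. Section~\ref{sec:key} contains the main argument. Theorems~\ref{thm:three},~\ref{thm:two}, and~\ref{thm:large} are proved in Section~\ref{sec:main}, and the two corollaries in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Solutions of bounded size}

For fixed $k$, the next lemma is of a classical type; compare \cite{BS87,S91}. We give a proof because we need uniformity in $k$. The idea of imposing congruences only modulo a suitable divisor is due to Stewart \cite{S91}.

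\begin{lem}\label{lem:small}
Let $a_1<a_2\leq H$ be positive integers, and let $|n|\leq H$. The number of positive integers $b\leq H$ such that $a_1b+n$ and $a_2b+n$ are both $k$-th powers is at most $\exp(O(\cL(H)))$.
\end{lem}

\begin{proof}
Replacing $k$ by a prime divisor, we may assume that $k$ is prime. Write $a_1b+n=x^k$ and $a_2b+n=y^k$. Then $|x|,|y|\leq(2H^2)^{1/k}$ and
$$
a_2x^k-a_1y^k=h,\qquad h=n(a_2-a_1)\neq 0.
$$
We shall use the standard estimate $2^{\omega(N)}\leq\tau(N)\leq\exp(O(\cL(H)))$ for $0<|N|\leq H^8$.

First suppose that $k\leq 7$. Let $\theta=(a_1^{k-1}a_2)^{1/k}$ and $h_1=a_1^{k-1}h$. In the ring of integers of $\Q(\theta)$, the number $\alpha=a_1y-\theta x$ divides $(a_1y)^k-(\theta x)^k=-h_1$. If $\theta\in\Z$, there are at most $2\tau(h_1)$ choices for $\alpha$, and each gives the equation $(\alpha+\theta x)^k-(\theta x)^k=-h_1$ of degree $k-1$ in $x$. If $\theta\notin\Z$, then $\alpha$ determines $(x,y)$, and there are at most $\tau(h_1)^k$ choices for the ideal $(\alpha)$. The conjugates $\alpha'$ of $\alpha$ are at most $(2H)^{O(1)}$ in modulus and their product is a nonzero integer. So there are $O((\log 2H)^7)$ choices for the list of integers $\lfloor\log|\alpha'|\rfloor$. Two numbers $\alpha$ with the same ideal and the same list have as quotient an algebraic integer of degree at most $7$ whose conjugates have modulus at most $e$. There are only $O(1)$ such algebraic integers, and the lemma follows in this case.

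Now let $k\geq 11$. We may assume that $k\leq\log\log(16H)$, since otherwise the bound on $|x|$ suffices. Discard the at most two values of $b$ with $xy=0$. At the cost of a factor $\tau(h)$, fix $g=\gcd(a_2x^k,a_1y^k)$. Put
$$
h'=|h|/g,\qquad P=a_2x^k/g,\qquad Q=a_1y^k/g,\qquad Y=\max\{|P|,|Q|\}\leq 2H^3.
$$
Then $P-Q=h/g$, and $PQ$ is coprime to $h'$. Let $h''$ be the product of the $\lceil 8\omega(h')/k\rceil$ largest prime powers that exactly divide $h'$, so that $h''\geq(h')^{8/k}$.

Given two distinct solutions $(x,y)$ and $(x',y')$ with $Y\leq Y'$, write $xy'/(x'y)=s/t$ in lowest terms. Then
$$
(s/t)^k=\frac{PQ'}{P'Q}\equiv 1\pmod{h'},\qquad 0<|PQ'-P'Q|=h'|Q-Q'|\leq 2h'Y'.
$$
In particular, $s\neq t$ and $|s|,|t|\leq(Y')^{2/k}$. As $k$ is odd, there are at most $k$ roots of unity of order dividing $k$ modulo any prime power. Hence the solutions fall into at most $k^{\omega(h'')}\leq ke^{2\omega(h)}$ classes, within each of which $h''\mid s-t$.

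If $Y\geq 2h'$, then $|P|,|Q|\geq Y/2$, and the inequality $|1-\xi|\leq 2|1-\xi^k|$ for $\xi\in[-1,1]$ gives
$$
\frac{|s-t|}{\max\{|s|,|t|\}}\leq\frac{2|PQ'-P'Q|}{\max\{|PQ'|,|P'Q|\}}\leq\frac{8h'}{Y}.
$$
The left side never exceeds $2$, so in every case it is at most $8\min\{1,h'/Y\}\leq 8(h'/Y)^{8/k}$. For two solutions in one class we obtain $(h')^{8/k}\leq|s-t|\leq 8(Y')^{2/k}(h'/Y)^{8/k}$, that is, $Y^8\leq 8^k(Y')^2$. Thus $Y'\geq Y^2$ whenever $Y\geq 8^k$, and each class contains $O(\log\log(16H))$ solutions with $Y\geq 8^k$. For two solutions with $Y\leq Y'<8^k$ we have $|s|,|t|<64$, so there are only $O(1)$ solutions with $Y<8^k$. Multiplying these counts proves the lemma.
\end{proof}

\subsection{Tools for constructing auxiliary functions}

\begin{lem}[Siegel's lemma {\cite[Lemma 2.9.1]{BG06}}]\label{lem:Siegel}
A system of $I$ homogeneous linear equations in $J>I$ unknowns, with integer coefficients of absolute value at most $H$, where $H\geq1$, has a nonzero integer solution whose entries have absolute value at most $(JH)^{I/(J-I)}$.
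\end{lem}

\begin{lem}[Hoeffding \cite{H63}]\label{lem:Hoeffding}
Let $Y$ be a sum of $m$ independent random variables with values in $[0,K]$. For $t>0$, the probability that $Y\leq\mathbb{E}Y-t$ is at most $\exp(-2t^2/(mK^2))$.
\end{lem}

\begin{lem}\label{lem:binomial}
The power series $(1+k^2w)^{1/k}$ lies in $\Z[[w]]$.
\end{lem}

\begin{proof}
The coefficient of $w^i$ is $k^{2i}\binom{1/k}{i}=\frac{k^i}{i!}\prod_{0\leq s<i}(1-sk)$. The first expression is $p$-integral for primes $p\nmid k$, and the second for primes $p\mid k$.
\end{proof}

\subsection{Zero estimates}

Let $\mathbf d=(d_1,\ldots,d_m)\in\N^m$, and let $f$ be holomorphic near $\bu\in\CC^m$. The \emph{index} of $f$ at $\bu$ is
$$
\ind(f;\mathbf d;\bu)=\min\Big\{\sum_{j=1}^m\frac{i_j}{d_j}:\partial^{\bi}f(\bu)\neq 0\Big\}.
$$
In the next two lemmas, $W\in\Z[z_1,\ldots,z_m]$ is nonzero and has degree at most $d_j$ in $z_j$.

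\begin{lem}[Roth's lemma {\cite[Lemma 6.3.7]{BG06}}]\label{lem:Roth}
Let $0<\sigma\leq 1/2$ and $b_1,\ldots,b_m\in\N$. Suppose that $d_{j+1}\leq\sigma d_j$ for $j<m$, and that $\sigma d_j\log b_j\geq\log\|W\|+4md_1$ for all $j$. Then $\ind(W;\mathbf d;(1/b_1,\ldots,1/b_m))\leq 2m\sigma^{1/2^{m-1}}$.
\end{lem}

The second is a form of the Schwartz--Zippel lemma with multiplicities; compare \cite{DKSS}.

\begin{lem}\label{lem:grid}
If $U\subseteq\Q$ has $M$ elements, then $\ind(W;\mathbf d;\bu)\leq m/M$ for some $\bu\in U^m$.
\end{lem}

\begin{proof}
For some $u_1\in U$, the exact power $(z_1-u_1)^{i_1}$ dividing $W$ has $i_1\leq d_1/M$. Differentiating $i_1$ times in $z_1$ and setting $z_1=u_1$ leaves a nonzero polynomial in the other variables, with the same degree bounds. Repeat with $z_2,\ldots,z_m$.
\end{proof}

We also need the standard fact that some generalized Wronskian is nonzero.

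\begin{lem}\label{lem:Wronskian}
Let $f_1,\ldots,f_v$ be linearly independent holomorphic functions on a polydisc in $\CC^m$. There are multi-indices $\bi_1,\ldots,\bi_v$ with $|\bi_\mu|<v$ such that $\det(\partial^{\bi_\mu}f_\nu)$ is not identically zero.
\end{lem}

\begin{proof}
Let $V_s$ be the span, over the field of meromorphic functions, of the vectors $\partial^{\bi}(f_1,\ldots,f_v)$ with $|\bi|\leq s$. If $V_s=V_{s+1}$, then $V_s$ is closed under differentiation, so it contains these vectors for all $\bi$. Their values at any one point span $\CC^v$, by linear independence, and so $\dim V_s=v$. Since $\dim V_0=1$, it follows that $\dim V_{v-1}=v$.
\end{proof}

\section{A uniform counting principle}\label{sec:key}

In this section we prove the following proposition. Note that the size parameter $Z$ does not involve the largest integer $a_\ell$.

\begin{prop}\label{prop:key}
For each $\eta\in(0,1)$ there is an effectively computable constant $C=C(\eta)$ with the following property. Let $2\leq\ell\leq 4$, $r\in\{2,3\}$, and $d\in\{1,2\}$. Let $\mathbf e_\lambda=(e_{\lambda1},\ldots,e_{\lambda\ell})$, for $1\leq\lambda\leq r$, be vectors of nonnegative integers that have coordinate sum $d$ and are pairwise incongruent modulo $k$. Let $a_1<\cdots<a_\ell$ be positive integers, and put
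\begin{equation}\label{eq:RZ}
R=\frac{a_1}{2|n|},\qquad Z=2k|n|a_{\ell-1}.
\end{equation}
Suppose that every element $b$ of a set $B\subseteq\N$ satisfies the following conditions:
\begin{enumerate}[\rm(i)]
\item $b^{r-2}R^{r-1}\geq(Zb)^\eta$;
\item $y_\lambda(b):=\prod_{i=1}^\ell(a_ib+n)^{e_{\lambda i}/k}$ is an integer for each $\lambda$;
\item $a_\ell\geq(Zb)^C$.
\end{enumerate}
Then $|B|\leq C$.
\end{prop}

We have $Z\geq 4$ and $Z^{-1}\leq R\leq Z$. Condition (i) implies that
\begin{equation}\label{eq:bR}
bR\geq(Zb)^{\eta/2}>1.
\end{equation}
In particular $a_ib>2|n|$ for all $i$, and the roots in (ii) are the positive real ones.

\begin{proof}
Write $a=a_\ell$ and $\delta=\eta/80$. We choose integers $m,M,C$ in this order, each sufficiently large in terms of $\eta$ and its predecessors, with $6\mid m$. Put $T=m^2$. In this proof, implied constants may depend on $\eta$. Suppose that $|B|>C$.

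Define
$$
\varphi_\lambda(z)=\prod_{i<\ell}\Big(1+\frac{nz}{a_i}\Big)^{e_{\lambda i}/k},\qquad
\gamma_\lambda=\frac{e_{\lambda\ell}}{k}\in[0,1],\qquad
\kappa_\lambda=\prod_{i\leq\ell}a_i^{e_{\lambda i}/k}\leq a,
$$
using principal branches, so that for $b\in B$,
\begin{equation}\label{eq:y}
y_\lambda(b)=\kappa_\lambda\,b^{d/k}\,\varphi_\lambda(1/b)\Big(1+\frac{n}{ab}\Big)^{\gamma_\lambda}.
\end{equation}
The functions $\varphi_\lambda$ are holomorphic and have no zeros in $|z|<2R$, and $|\varphi_\lambda|\leq 2$ on $|z|\leq R$. Since the $\mathbf e_\lambda$ have equal coordinate sums, they remain incongruent modulo $k$ when the last coordinate is deleted. Under continuation around the points $-a_i/n$ with $i<\ell$, the $\varphi_\lambda$ therefore transform by distinct characters. Hence they are linearly independent over $\CC(z)$.

Put $\Delta_0=k^2\prod_{i<\ell}a_i\leq Z^3$ and $\Delta(b)=k^2\prod_{i<\ell}(a_ib+n)\leq(Zb)^3$. By Lemma~\ref{lem:binomial},
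\begin{equation}\label{eq:integral}
\varphi_\lambda(\Delta_0w)\in\Z[[w]],\qquad
\frac{\varphi_\lambda(1/b+\Delta(b)w)}{\varphi_\lambda(1/b)}=\prod_{i<\ell}\Big(1+\frac{nb\Delta(b)}{a_ib+n}\,w\Big)^{e_{\lambda i}/k}\in\Z[[w]].
\end{equation}

\medskip
\emph{Step 1: the parameters.} List the elements of $B$ that exceed $M$ in increasing order. We choose subsets $U_1,\ldots,U_m$ of this list as follows.

Case I: some $M$ consecutive terms, running from $b$ to $b'$, satisfy $Zb'\leq(Zb)^{1+\eta/4}$. Let each $U_j$ be the set of these $M$ terms.

Case II: there are no such terms. Then $\log(Zb)$ is multiplied by at least $1+\eta/4$ every $M$ terms. As $C$ is large, the list contains $q_0<q_1<\cdots<q_m$ with $Zq_j\geq(Zq_{j-1})^M$ for $1\leq j\leq m$. Let $U_j=\{q_j\}$.

In both cases, put
$$
q_j=\max U_j,\qquad q_j'=\min U_j,\qquad X_j=Zq_j,\qquad\rho_j=\frac{1}{q_j'R}.
$$
We have $q_j/q_j'\leq(Zq_j')^{\eta/4}$ and $X_j\leq(Zq_j')^2$. Applying (i) and \eqref{eq:bR} to $q_j'$ gives
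\begin{equation}\label{eq:rho}
q_j^2R\rho_j^r\leq X_j^{-\eta/4},\qquad X_j^{-1}\leq\rho_j\leq X_j^{-\eta/4}.
\end{equation}
Since $X_j>M$, we may assume that $\rho_j^\delta\leq 1/4$. Set
$$
L=\frac{\log a}{\delta},\qquad N_j=\Big\lfloor\frac{L}{\log X_j}\Big\rfloor,\qquad S=\sum_{j=1}^mN_j,\qquad\Theta=e^{\delta mL}\prod_{j=1}^m\rho_j^{rN_j/2},
$$
and $\mathbf N=(N_1,\ldots,N_m)$. By (iii) and \eqref{eq:rho},
\begin{equation}\label{eq:N}
C\leq N_j\leq L,\qquad\frac L2\leq N_j\log X_j\leq L,\qquad\Theta\geq e^{-2mL}.
\end{equation}
In particular $\log X_j\leq L/C$. Call a power series in $\bz=(z_1,\ldots,z_m)$ \emph{small} if it involves only monomials $\bz^{\bi}$ with $\prod_j\rho_j^{i_j}\leq\Theta$. The small series form a vector space.

\medskip
\emph{Step 2: the auxiliary polynomials.} For $\bl\in\{1,\ldots,r\}^m$, write $\varphi_\bl(\bz)=\prod_j\varphi_{\lambda_j}(z_j)$. These functions are linearly independent over $\CC[\bz]$. Let $E$ be the complex vector space spanned by all $\bz^{\bs}\varphi_\bl$ with $0\leq s_j\leq N_j$. Its dimension is $D=r^m\prod_j(N_j+1)$.

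\begin{claim}\label{claim:codim}
The small elements of $E$ form a subspace of codimension at most $e^{-\delta^2m/18}D$.
\end{claim}

\begin{poc}
The span of the functions $z^s\varphi_\lambda(z)$ with $0\leq s\leq N_j$ has a basis $\psi_{j,i}$, $0\leq i<r(N_j+1)$, in which $\psi_{j,i}$ vanishes to order at least $i$ at $0$. The products $\prod_j\psi_{j,i_j}(z_j)$ form a basis of $E$, and such a product is small unless
$$
\sum_ji_j\log\frac1{\rho_j}<\sum_j\frac{rN_j}{2}\log\frac1{\rho_j}-\delta mL.
$$
Choose the $i_j$ independently and uniformly. Then $i_j$ has mean at least $rN_j/2$, and $i_j\log(1/\rho_j)\in[0,6L]$. By Lemma~\ref{lem:Hoeffding}, the displayed inequality has probability at most $e^{-\delta^2m/18}$.
\end{poc}

Let $\Lambda$ be the set of $\bl$ in which each of $1,\ldots,r$ occurs exactly $m/r$ times. Then $|\Lambda|\geq r^m/(m+1)^3$, and the number
$$
\kappa=\prod_j\kappa_{\lambda_j}\leq a^m=e^{\delta mL}
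$$
is the same for all $\bl\in\Lambda$. Call $\bs$ \emph{admissible} if $0\leq s_j\leq N_j$ for all $j$ and $R^{|\bs|}\leq R^{S/2}$. By the symmetry $\bs\mapsto\mathbf N-\bs$, at least $\frac12\prod_j(N_j+1)$ vectors are admissible.

Introduce further variables $\bc=(c_1,\ldots,c_m)$, and expand
$$
\prod_{j=1}^m(1+tc_j)^{\gamma_{\lambda_j}}=\sum_{h\geq 0}G_{h,\bl}(\bc)\,t^h.
$$
The polynomial $G_{h,\bl}$ is homogeneous of degree $h$. We have $\|G_{h,\bl}\|\leq 1$ because $\gamma_\lambda\in[0,1]$, and $k^{2h}G_{h,\bl}\in\Z[\bc]$ by Lemma~\ref{lem:binomial}.

\begin{claim}\label{claim:aux}
There are polynomials $P_\bl\in\Z[\bc,\bz]$ for $\bl\in\Lambda$, not all zero, with the following properties. They have degree less than $mT$ in each $c_j$, involve only admissible powers $\bz^{\bs}$, and satisfy $\|P_\bl\|\leq Z^{S/m}\leq e^L$. Moreover, for $0\leq h<T$, the coefficient of every monomial in $\bc$ in
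$$
F_h(\bc,\bz)=\sum_{\bl\in\Lambda}G_{h,\bl}(\bc)P_\bl(\bc,\bz)\varphi_\bl(\bz)
$$
is small.
\end{claim}

\begin{poc}
Regard the coefficients of the $P_\bl$ as unknowns. Their number $J$ satisfies
$$
\frac{(mT)^mD}{2(m+1)^3}\leq J\leq(mT)^mD\leq Z^{O(mS)}.
$$
Each $F_h$ involves at most $((m+1)T)^m\leq 3(mT)^m$ monomials in $\bc$, and their coefficients lie in $E$. By Claim~\ref{claim:codim}, our requirements form a linear system of rank
$$
I\leq 3T(mT)^me^{-\delta^2m/18}D\leq J/m^3,
$$
since $m$ is large.

Each equation states that the coefficient of some $\bc^{\mathbf g}\bz^{\bi}$ in some $F_h$ is zero, where $\prod_j\rho_j^{i_j}>\Theta$. By \eqref{eq:rho} and \eqref{eq:N}, such an $\bi$ has $i_j\leq 16mN_j/\eta$, so $|\bi|\ll mS$. By Cauchy's inequality, the $i$-th Taylor coefficient of $\varphi_\lambda$ at $0$ is at most $2Z^i$ in absolute value. Using \eqref{eq:integral}, we see that after multiplication by $k^{2h}\Delta_0^{|\bi|}$ the equation has integer coefficients bounded by $2^mZ^{2T+4|\bi|}\leq Z^{O(mS)}$. Lemma~\ref{lem:Siegel}, applied to $I$ independent equations, gives a nonzero solution bounded by $Z^{O(S/m^2)}\leq Z^{S/m}$. Finally, $Z^{S/m}\leq e^L$ since $Z^{N_j}\leq e^L$ for each $j$.
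\end{poc}

\emph{Step 3: the choice of a point.} Write $P_\bl=\sum_{\mathbf g}\bc^{\mathbf g}P_{\bl,\mathbf g}(\bz)$, and let $V$ be the complex vector space spanned by all the functions $P_{\bl,\mathbf g}\varphi_\bl$. Its dimension $v$ satisfies $1\leq v\leq(3mT)^m$, a bound that depends only on $m$.

\begin{claim}\label{claim:point}
There are $b_j\in U_j$ such that, at the point $\bu=(1/b_1,\ldots,1/b_m)$, every nonzero $f\in V$ satisfies $\ind(f;\mathbf N;\bu)\leq 1$.
\end{claim}

\begin{poc}
Choose a basis $f_1,\ldots,f_v$ of $V$ from the spanning set, with $f_\nu$ a polynomial multiple of $\varphi_{\bl_\nu}$, and take $\bi_1,\ldots,\bi_v$ from Lemma~\ref{lem:Wronskian}. The polynomial $Q(z)=k\prod_{i<\ell}(a_i+nz)$ and the polynomials $Q\varphi_\lambda'/\varphi_\lambda$ have degree at most $3$ and integer coefficients bounded by $Z^{O(1)}$. By induction on the order of differentiation, each entry of the determinant
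$$
W=\det\bigg(\frac{\partial^{\bi_\mu}f_\nu}{\varphi_{\bl_\nu}}\prod_{j=1}^mQ(z_j)^v\bigg)_{1\leq\mu,\nu\leq v}
$$
lies in $\Z[\bz]$, has degree at most $N_j+3v$ in $z_j$, and has coefficients bounded by $Z^{O_m(S)}$. Thus $W$ is a nonzero integer polynomial with
$$
\deg_{z_j}W\leq d_j:=C_1N_j,\qquad\log\|W\|\leq C_1S\log Z,
$$
where the integer $C_1$ depends only on $m$ and $\eta$.

We first find $\bu$ with $\ind(W;\mathbf N;\bu)\leq 1/2$. In Case I, Lemma~\ref{lem:grid} gives a point where this index is at most $C_1m/M$, which suffices as $M$ is large. In Case II we take $b_j=q_j$. Here $X_1\geq Z^M$ and $X_{j+1}\geq X_j^M$, so $\log b_j\geq\frac12\log X_j$, and \eqref{eq:N} gives
$$
\frac{d_{j+1}}{d_j}\leq\frac2M,\qquad d_j\log b_j\geq\frac{C_1L}{4},\qquad\log\|W\|+4md_1\leq 5mC_1N_1\log Z\leq\frac{5mC_1L}{M}.
$$
Lemma~\ref{lem:Roth} applies with $\sigma=20m/M$, and yields $\ind(W;\mathbf N;\bu)\leq 2mC_1\sigma^{1/2^{m-1}}\leq 1/2$.

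Now let $0\neq f\in V$. Passing to a basis that contains $f$ multiplies $\det(\partial^{\bi_\mu}f_\nu)$ by a nonzero constant. Hence $W$ is a linear combination of the $\partial^{\bi_\mu}f$ with coefficients holomorphic near $\bu$. Since $|\bi_\mu|<v$ and $N_j\geq C$, we get $\ind(f;\mathbf N;\bu)\leq\ind(W;\mathbf N;\bu)+v/C\leq 1$.
\end{poc}

\emph{Step 4: a nonzero integer.} We now specialize $\bc$ to $\bu$, leaving $\bz$ free. Choose $\mathbf g$ with $|\mathbf g|$ minimal such that the polynomials
$$
P^*_\bl(\bz)=(b_1\cdots b_m)^{mT}\,(\partial_{\bc}^{\mathbf g}P_\bl)(\bu,\bz)\in\Z[\bz]\qquad(\bl\in\Lambda)
$$
are not all zero. By \eqref{eq:N} and the size of $C$, the sum of the absolute values of all their coefficients is at most
\begin{equation}\label{eq:length}
O_m(1)\,e^L\prod_j(N_j+1)b_j^{mT}\leq e^{2L}.
\end{equation}
For every $h\geq 0$, put $F_h^*=\sum_{\bl\in\Lambda}G_{h,\bl}(\bu)P^*_\bl\varphi_\bl$. If $h<T$, then Leibniz's rule and the minimality of $|\mathbf g|$ show that $F_h^*$ is a constant multiple of $(\partial_{\bc}^{\mathbf g}F_h)(\bu,\bz)$, so $F_h^*$ is small. Define
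\begin{equation}\label{eq:F}
F(\bz)=\sum_{\bl\in\Lambda}P^*_\bl(\bz)\varphi_\bl(\bz)\prod_{j=1}^m\Big(1+\frac{n}{ab_j}\Big)^{\gamma_{\lambda_j}}=\sum_{h\geq 0}\Big(\frac na\Big)^hF_h^*(\bz).
\end{equation}
This function lies in $V$, and it is nonzero because the $\varphi_\bl$ are linearly independent over $\CC[\bz]$. By Claim~\ref{claim:point}, there is $\bi$ with $\partial^{\bi}F(\bu)\neq 0$ and $\sum_ji_j/N_j\leq 1$. The latter inequality implies that
\begin{equation}\label{eq:Xi}
\prod_jX_j^{i_j}\leq e^L.
\end{equation}
By \eqref{eq:y} and the definition of $\kappa$,
$$
\kappa\Big(\prod_jb_j^{N_j+d/k}\Big)F(\bz)=\sum_{\bl\in\Lambda}\Big(P^*_\bl(\bz)\prod_jb_j^{N_j}\Big)\frac{\varphi_\bl(\bz)}{\varphi_\bl(\bu)}\prod_jy_{\lambda_j}(b_j).
$$
Substitute $z_j=1/b_j+\Delta(b_j)w_j$. By (ii) and \eqref{eq:integral}, the right side becomes a power series in $w_1,\ldots,w_m$ with integer coefficients. Therefore
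$$
\Xi=\kappa\Big(\prod_jb_j^{N_j+d/k}\Delta(b_j)^{i_j}\Big)\frac{\partial^{\bi}F(\bu)}{i_1!\cdots i_m!}
$$
is a nonzero integer.

\medskip
\emph{Step 5: the upper bound.} We have $|G_{h,\bl}(\bu)|\leq m^h$. By admissibility and \eqref{eq:length}, on the polydisc $|z_j|\leq R$ we have, for all $h\geq 0$,
\begin{equation}\label{eq:big}
|F_h^*|\leq m^h2^me^{2L}R^{S/2}\leq m^he^{3L}R^{S/2}.
\end{equation}
Consider the smaller polydisc $|z_j|\leq 2\rho_jR$, and recall that $2\rho_j\leq\frac12\rho_j^{1-\delta}$. For $h<T$, the series $F_h^*$ is small, so Cauchy's inequality for its coefficients shows that there
$$
|F_h^*|\leq m^he^{3L}R^{S/2}\sum_{\bs:\ \prod_j\rho_j^{s_j}\leq\Theta}\ \prod_j(2\rho_j)^{s_j}\leq m^he^{3L}R^{S/2}\,2^m\Theta^{1-\delta}.
$$
For $h\geq T$ we use \eqref{eq:big} directly. By (iii), $m|n|/a\leq a^{-1/2}\leq 1/2$. By \eqref{eq:N}, $\Theta^{1-\delta}\leq e^{2\delta mL}\Theta$, and $a^{-T/2}=e^{-\delta m^2L/2}\leq\Theta$ once $m\geq 4/\delta$. Summing over $h$ in \eqref{eq:F}, we find that on the smaller polydisc
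$$
|F|\leq e^{3L}R^{S/2}\big(2^{m+1}\Theta^{1-\delta}+2a^{-T/2}\big)\leq e^{4L+3\delta mL}\prod_j(R\rho_j^r)^{N_j/2}.
$$
This polydisc contains the one with center $\bu$ and radii $\rho_jR=1/q_j'\geq 1/X_j$. By Cauchy's inequality and \eqref{eq:Xi},
$$
\frac{|\partial^{\bi}F(\bu)|}{i_1!\cdots i_m!}\leq e^{5L+3\delta mL}\prod_j(R\rho_j^r)^{N_j/2}.
$$
The other factors of $\Xi$ satisfy $\kappa\leq e^{\delta mL}$, $b_j\leq q_j$, $\prod_jb_j^{d/k}\leq e^L$, and $\prod_j\Delta(b_j)^{i_j}\leq e^{3L}$. Using \eqref{eq:rho} and \eqref{eq:N}, we conclude that
$$
|\Xi|\leq e^{9L+4\delta mL}\prod_j(q_j^2R\rho_j^r)^{N_j/2}\leq\exp\Big(9L+4\delta mL-\frac{\eta mL}{16}\Big)=e^{(9-\delta m)L}.
$$
For $m>9/\delta$ this is less than $1$, a contradiction.
\end{proof}

A second application of the proposition removes condition (iii).

\begin{cor}\label{cor:key}
Let $\eta\in(0,1)$. Suppose that $(\ell,r)=(2,2)$, or that $(\ell,r)=(3,3)$, or that $(\ell,r)=(2,3)$ and $k\geq 3$. Let $a_1<\cdots<a_\ell$ be positive integers, and define $R,Z$ by \eqref{eq:RZ}. Then there are $O_\eta(1)$ integers $b\in\N$ such that $b^{r-2}R^{r-1}\geq(Zb)^\eta$ and $a_ib+n$ is a $k$-th power for every $i$.
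\end{cor}

\begin{proof}
In the first two cases let the $\mathbf e_\lambda$ be the standard basis vectors. In the third take $(2,0)$, $(1,1)$, $(0,2)$. Each $b$ under consideration satisfies (i) and (ii), so at most $C=C(\eta)$ of them satisfy (iii).

Let $B'$ be any finite set of the remaining ones, and put $Z'=2k|n|a_\ell$. For $b\in B'$ we have $Z'b\leq(Zb)^{C+1}$, so (i) holds with $Z'$ and $\eta'=\eta/(C+1)$ in place of $Z$ and $\eta$. Append a zero coordinate to each $\mathbf e_\lambda$, which leaves $y_\lambda(b)$ unchanged, and choose any integer $a_{\ell+1}>a_\ell$ that exceeds $(Z'b)^{C(\eta')}$ for all $b\in B'$. Proposition~\ref{prop:key}, applied to $a_1,\ldots,a_{\ell+1}$, gives $|B'|\leq C(\eta')$.
\end{proof}

\section{Upper bounds on bipartite Diophantine tuples}\label{sec:main}

We begin with the situation in which two elements of $A$ are large.

\begin{lem}\label{lem:pair}
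Let $a,a'$ be integers with $4n^2\leq a<a'$. There are $O(1)$ positive integers $b\leq a$ such that $ab+n$ and $a'b+n$ are both $k$-th powers.
\end{lem}

\begin{proof}
For such a $b$, the $k$-th power $ab+n$ exceeds $1$, so $k\leq ab+n\leq 2a^2$. For the pair $a<a'$ we have $R=a/(2|n|)\geq a^{1/2}$ and $Zb=2k|n|ab\leq a^5$. Apply Corollary~\ref{cor:key} with $(\ell,r)=(2,2)$ and $\eta=1/10$.
\end{proof}

In the rest of this section, $a_1<a_2<\cdots$ are the elements of $A$.

\subsection{Proof of Theorem~\ref{thm:large}}
We may assume that $\ep\leq 1$, and we may discard the elements of $B$ below $4^{12/\ep}$. Every remaining $b\in B$ with $b>|n|^{2+\ep}$ satisfies
$$
\frac{b}{4n^2}\geq\frac{b^{\ep/3}}{4}\geq b^{\ep/4}.
$$
Hence $b\geq 4n^2$, and with $R=a_1/(2|n|)$ we have $bR^2\geq(a_1b)^{\ep/4}$.

Suppose that $k\geq 3$. Since $a_1b+n$ is a $k$-th power greater than $1$, we have $k\leq 2a_1b$, and so $2k|n|a_1b\leq(a_1b)^3$. The result follows from Corollary~\ref{cor:key} with $(\ell,r)=(2,3)$ and $\eta=\ep/12$.

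Suppose that $k=2$. If $b\geq a_2$, then $2k|n|a_2b\leq b^3$, and Corollary~\ref{cor:key} with $(\ell,r)=(3,3)$ and $\eta=\ep/12$ shows that there are $O_\ep(1)$ such $b$. If some remaining $b$ is less than $a_2$, then $a_2\geq 4n^2$, and Lemma~\ref{lem:pair} applied to $a_2<a_3$ shows that there are $O(1)$ such $b$. \qed

\subsection{Proof of Theorem~\ref{thm:three}}
Let $H=4|n|^3$. By Theorem~\ref{thm:large} with $\ep=1$, only $O(1)$ elements of $B$ exceed $H$. If $a_2\leq H$, Lemma~\ref{lem:small} bounds the number of the others by $\exp(O(\cL(|n|)))$. If $a_2>H$, Lemma~\ref{lem:pair} applied to $a_2<a_3$ bounds it by $O(1)$. All the constants involved are absolute and effectively computable. \qed

\subsection{Proof of Theorem~\ref{thm:two}}
(1) By Theorem~\ref{thm:large}, only $O(1)$ elements of $B$ exceed $|n|^3$, so we may assume that $b_2\leq|n|^3$. Then $a_2\leq H:=(2|n|)^{4K}$. Since $\cL(H)\ll K\cL(|n|)$, Lemma~\ref{lem:small} gives the result.

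(2) Recall that the ABC conjecture asserts that coprime nonzero integers with $u+v=w$ satisfy $\max\{|u|,|v|,|w|\}\ll_\ep\big(\prod_{p\mid uvw}p\big)^{1+\ep}$ for every $\ep>0$. We follow \cite[Lemma 4.3]{TY}, keeping the constants independent of $k$. By part (1) we may assume that $a_2\geq 2|n|$. Let $b_1=\min B$, and write $a_2b_i+n=y_i^k$ with $0<y_i\leq(2a_2b_2)^{1/3}$ for $i=1,2$. Then
$$
b_2y_1^k-b_1y_2^k=n(b_2-b_1).
$$
Divide this equation by the greatest common divisor $g$ of its terms, and apply ABC with $\ep=1/4$. The radical is at most $b_1b_2y_1y_2\cdot|n|b_2/g$, so
$$
\frac{a_2}{2}\leq b_2y_1^k\ll\big(|n|b_2^3y_1y_2\big)^{5/4}\ll a_2^{5/6}(|n|b_2)^5.
$$
Thus $a_2\ll(|n|b_2)^{30}$, and part (1) applies with an absolute constant $K$. \qed

\section{Applications and examples}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:answer}]
Theorem~\ref{thm:large} gives $|B|\leq|n|^3+O(1)$ if $k\geq 3$, and also if $k=2$ and $|A|\geq 3$. It remains to see that two elements do not suffice for $k=2$. This is the classical construction by Pell's equation.

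For a large integer $x_0$, put $a_1=x_0^2-n$ and $a_2=(x_0+1)^2-n$. Then $a_1a_2=(x_0^2+x_0-n)^2-n$ is not a square, so there are $s,t\in\N$ with $s^2-a_1a_2t^2=1$. Suppose that $a_1b+n=x^2$ and $a_2b+n=y^2$ with $b,x,y\in\N$, as happens for $b=1$. The integers $x'=sx+ta_1y$ and $y'=sy+ta_2x$ satisfy
$$
a_2(x')^2-a_1(y')^2=a_2x^2-a_1y^2=n(a_2-a_1),\qquad(x')^2\equiv n\pmod{a_1}.
$$
Hence $b'=((x')^2-n)/a_1$ is an integer greater than $b$, with $a_1b'+n=(x')^2$ and $a_2b'+n=(y')^2$. Iterating, we obtain an infinite set $B$ such that $(\{a_1,a_2\},B)$ has property $BD_2(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Join two elements $a,b$ of the set when $ab+n$ is a square. By Theorem~\ref{thm:three}, the resulting graph contains no $K_{3,t}$ for some $t\ll_\ep|n|^\ep$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, such a graph on $N$ vertices has $O(t^{1/3}N^{5/3})$ edges.
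\end{proof}

\begin{rem}\label{rem:n}
The bounds in Theorems~\ref{thm:three} and~\ref{thm:two} cannot be made independent of $n$. Take $(k,A)=(2,\{1,3,8\})$ or $(3,\{1,8\})$, and consider the genus one curve $x_a^k=at+1$ ($a\in A$). In the first case, $t=0$, $t=120$, and Euler's value $t=777480/8288641$ give $24$ rational points. By Mazur's theorem \cite{M77}, an elliptic curve over $\Q$ has at most $16$ rational torsion points, so there are infinitely many rational points, and they accumulate at those with $t=120$. In the second case the curve is $X^3-Y^3=7$. It is classical that it has infinitely many rational points, and these are dense in its real locus, which is connected in the projective plane.

In both cases there are therefore infinitely many positive rationals $t$ such that $at+1$ is the $k$-th power of a rational number for all $a\in A$. Take any finite number of them, and let $n$ be a large $k$-th power divisible by their denominators. The integers $nt$ form a set $B$ such that $(A,B)$ has property $BD_k(n)$ and $\max A\leq\min B$.
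\end{rem}

\end{document}
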